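\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{A short proof that Royle's graphs have\\ chromatic roots in $(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Royle disproved a conjecture of Jackson by finding infinitely many 3-connected non-bipartite
graphs with a chromatic root in $(1,2)$. We give a short proof of his theorem, in which the
only chromatic polynomial that has to be written out is that of a single edge.
\end{abstract}

\section{Introduction}

For a finite simple graph $G$, the {\em chromatic polynomial} $P(G,x)$ gives the number of proper
colourings of $G$ from a set of $x$ colours, and its zeros are the {\em chromatic roots} of $G$.
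The book of Dong, Koh \& Teo \cite{DKT} and the survey of Jackson \cite{Jsurvey} cover the general
theory. Every graph with an edge has a chromatic root at $1$, and the only result we shall quote
is the classical description of the slope there, namely the positivity of Crapo's beta invariant.

\begin{theorem}[Crapo \cite{Crapo}; see also \cite{Jsurvey}]\label{crapo}
If $G$ is a 2-connected graph on $n$ vertices, then $(-1)^nP'(G,1)>0$. \qed
\end{theorem}

A 2-connected graph of odd order therefore has a chromatic polynomial that is negative just to the
right of $1$. If the graph is bipartite, then this polynomial is positive at $2$, and so has a root
in $(1,2)$. Jackson proposed that 3-connected graphs have such roots for no other reason.

\begin{conjecture}[Jackson \cite{J93,Jsurvey}]
Every 3-connected graph with a chromatic root in $(1,2)$ is bipartite and has odd order.
\end{conjecture}

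Royle \cite{Royle} refuted this with a family of graphs $X(s,t)$, and we know of no proof of his
theorem other than the original one. Its main step is to find the slope of the chromatic polynomial
at $2$. For this he sorts the colourings into 27 types, discards those whose count visibly has a
multiple root at $2$, writes out five polynomials for the rest, combines two of them into a multiple
of $(x-2)^2$, and differentiates the other three.

Here we delete one colour class instead. This turns the slope at $2$ into a sum of slopes at $1$,
and these belong to three graphs that are all built from a single edge by one operation, which
changes at most the sign of the slope. No list of types and no cancellation of polynomials is needed.

The graphs, the value of the slope, and the plan of comparing the signs near $1$ and $2$ while
ignoring multiples of $(x-2)^2$ are all Royle's. The two tools we use are also old. Deleting a colour
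class is a standard recursion, and Lemma~\ref{paths} is a case of the invariance of the beta
invariant under series and parallel extension (see Brylawski \cite{Bry}). Both are proved below. Our
contribution is to combine them so as to replace Royle's calculation.

\section{The family of counterexamples}

For $s,t\geq 3$, take two complete bipartite graphs with only the vertex $v_0$ in common: a
$K_{3,s}$ with parts $\{v_0,v_1,v_3\}$ and $S$, and a $K_{3,t}$ with parts $\{v_0,v_2,v_4\}$ and $T$.
Adding the edges $v_1v_2$ and $v_3v_4$ gives the graph $X=X(s,t)$ of Figure~\ref{fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.6, vx/.style={circle,draw,inner sep=1.6pt}]
\begin{scope}
\node[vx,label=90:$v_0$] (o) at (0,0) {};
\node[vx,label=90:$v_1$] (a) at (-0.8,2) {};
\node[vx,label=90:$v_2$] (b) at (0.8,2) {};
\node[vx,label=270:$v_3$] (c) at (-0.8,-2) {};
\node[vx,label=270:$v_4$] (d) at (0.8,-2) {};
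\draw (a)--(b) (c)--(d);
\foreach \y in {-0.8,0,0.8} {
  \node[vx] (u) at (-2.6,\y) {};
  \node[vx] (w) at (2.6,\y) {};
  \draw (a)--(u)--(c) (b)--(w)--(d) (u)--(o)--(w);
}
\node at (-2.6,1.6) {$S$};
\node at (2.6,1.6) {$T$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\node[vx,label=90:$v_1$] (a) at (-0.8,2) {};
\node[vx,label=90:$v_2$] (b) at (0.8,2) {};
\node[vx,label=270:$v_3$] (c) at (-0.8,-2) {};
\node[vx,label=270:$v_4$] (d) at (0.8,-2) {};
\draw (a)--(b) (c)--(d);
\foreach \y in {-0.8,0,0.8} {
  \node[vx] (u) at (-2.6,\y) {};
  \node[vx] (w) at (2.6,\y) {};
  \draw (a)--(u)--(c) (b)--(w)--(d);
}
\end{scope}
\begin{scope}[xshift=15cm]
\node[vx,label=90:$v_2$] (b) at (0.8,2) {};
\node[vx,label=270:$v_4$] (d) at (0.8,-2) {};
\foreach \y in {-0.8,0,0.8} {
  \node[vx] (u) at (-1.4,\y) {};
  \node[vx] (w) at (2.6,\y) {};
  \draw (b)--(w)--(d);
}
\end{scope}
\end{tikzpicture}
\caption{The graphs $X$, $X-v_0$ and $X-\{v_0,v_1,v_3\}$ for $s=t=3$}
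\label{fig}
\end{center}
\end{figure}

\begin{theorem}[Royle \cite{Royle}]\label{main}
For all $s,t\geq 3$, the graph $X(s,t)$ is 3-connected and non-bipartite. If $s$ and $t$ are odd,
then its chromatic polynomial vanishes at some point of $(1,2)$.
\end{theorem}

Deleting at most two vertices leaves each of the two complete bipartite graphs connected, and spares
one of the three disjoint links $v_0$, $v_1v_2$, $v_3v_4$ between them. Hence $X$ is 3-connected. It is
not bipartite, because $v_0uv_1v_2w$ is a 5-cycle for any $u\in S$ and $w\in T$. To find the root, we
first look at slopes at $1$.

\begin{lemma}\label{paths}
If $H^*$ is obtained from a graph $H$ by replacing an edge $ab$ with $m\geq 2$ paths of length two,
then $P'(H^*,1)=(-1)^mP'(H,1)$.
\end{lemma}

\begin{proof}
Each new vertex has $x-2$ available colours if $a$ and $b$ are coloured differently, and $x-1$ if they
are coloured alike. Thus
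$$
P(H^*,x)=(x-2)^mP(H,x)+(x-1)^mP(H/ab,x).
$$
Now differentiate at $x=1$, using $P(H,1)=0$ and $m\geq 2$.
\end{proof}

A single edge has chromatic polynomial $x(x-1)$, with slope $1$ at $1$. Replacing it by $m$ paths gives
$K_{2,m}$, and in particular the 4-cycle $K_{2,2}$. Replacing two opposite edges of the 4-cycle by $s$ and
$t$ paths gives $X-v_0$. So, for $m\geq 2$,
\begin{equation}\label{slopes}
P'(K_{2,m},1)=(-1)^m \qquad\text{and}\qquad P'(X-v_0,1)=(-1)^{s+t}.
\end{equation}

\begin{lemma}\label{two}
We have $P(X,2)=0$ and $P'(X,2)=2\left((-1)^{s+t}+(-1)^t+(-1)^s\right)$.
\end{lemma}

\begin{proof}
To colour $X$, choose the colour of $v_0$, then the set $I$ of all vertices with that colour, and then
a colouring of $X-I$ from the other $x-1$ colours. This gives the polynomial identity
\begin{equation}\label{class}
P(X,x)=x\sum_I P(X-I,x-1),
\end{equation}
where $I$ runs over the independent sets containing $v_0$. These all avoid $S\cup T$.

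If $I$ contains just one of the pair $v_1,v_3$, then the $s$ vertices of $S$ are leaves of $X-I$, and each
contributes a factor $x-2$ to $P(X-I,x-1)$. The same goes for the pair $v_2,v_4$ and the $t$ vertices of $T$.
Since $I$ cannot contain both pairs, the only other sets are $\{v_0\}$, $\{v_0,v_1,v_3\}$ and
$\{v_0,v_2,v_4\}$. Deleting the second leaves $K_{2,t}$ and $s$ isolated vertices, and the third is
symmetric to it. So, modulo $(x-2)^2$,
\begin{align*}
P(X,x)\equiv x\bigl[\,P(X-v_0,x-1)&+(x-1)^sP(K_{2,t},x-1)\\
&+(x-1)^tP(K_{2,s},x-1)\,\bigr].
\end{align*}
The three terms in the bracket vanish at $x=2$, and by (\ref{slopes}) their slopes there are
$(-1)^{s+t}$, $(-1)^t$ and $(-1)^s$.
\end{proof}

Now let $s$ and $t$ be odd. Then $X$ has odd order $s+t+5$, so $P'(X,1)<0$ by Theorem~\ref{crapo}, while
$P'(X,2)=2(1-1-1)<0$ by Lemma~\ref{two}. As $P(X,x)$ vanishes at both $1$ and $2$, it is negative just to
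the right of $1$ and positive just to the left of $2$. It therefore has a root in between, and
Theorem~\ref{main} is proved. \qed

\medskip

The same argument covers Royle's second family, $Y(s,t)=X(s,t)+v_1v_4$.

\begin{theorem}[Royle \cite{Royle}]
Lemma~\ref{two} and Theorem~\ref{main} also hold for $Y=Y(s,t)$.
\end{theorem}

\begin{proof}
Adding an edge keeps the graph 3-connected and non-bipartite. In the proof of Lemma~\ref{two} the same three
sets $I$ survive, and the new edge remains only in $Y-v_0$. This graph is built as before, but from a 4-cycle
with a chord, whose chromatic polynomial $x(x-1)(x-2)^2$ again has slope $1$ at $1$. The rest of the proof is
unchanged.
\end{proof}

\section{Remarks and Questions}

The identity (\ref{class}) holds for any vertex $v$ of any graph $G$. If $G$ is not bipartite, then every
$G-I$ has an edge, and so
$$
P'(G,2)=2\sum_I P'(G-I,1),
$$
with $I$ running over the independent sets containing $v$. For $X(s,t)$ with $s$ and $t$ odd, the term
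$I=\{v_0\}$ has the sign that the absence of roots in $(1,2)$ would require. It is outweighed by two terms of
the opposite sign, each coming from an independent cutset that leaves a bipartite block of odd order.

The margin is as small as it could be. If both $v_1v_4$ and $v_2v_3$ are added to $X(s,t)$, then the 4-cycle
becomes $K_4$, whose slope at $1$ is $2$. The sum becomes $2-1-1=0$, and so $2$ is a multiple chromatic root.
Multiple roots at $2$ in 3-connected graphs have been studied by Dong \& Koh \cite{DK} and by Harvey \& Royle
\cite{HR}.

The proof relies on cutsets of size three, and we do not know whether it can be carried out at higher
connectivity.

\begin{question}
Is there a 4-connected non-bipartite graph $G$, on $n$ vertices say, with $(-1)^nP'(G,2)>0$?
\end{question}

By Theorem~\ref{crapo}, any such graph would have a chromatic root in $(1,2)$.

\end{document}
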